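\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\def\CI{\mathrm{CI}}
\def\CO{\mathrm{CO}}
\def\SK{\mathrm{SK}}
\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\BF{\mathbf{F}}
\def\BI{\mathbf{I}}
\def\BJ{\mathbf{J}}
\def\BK{\mathbf{K}}
\def\BL{\mathbf{L}}

\title{A Short Proof of $R_{\SK}$-Maximality\\ for Uniform Hypergraph PIN Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mukherjee, Kashyap and Sankarasubramaniam showed that a Type $\cS$ pairwise independent network (PIN) model on a uniform hypergraph is $R_{\SK}$-maximal: a secret key of maximal rate costs as much public communication as omniscience does. We prove their theorem by a double count. The public messages, the key and the source bits are placed in one list, and the conditional entropy of each entry is charged to the terminals that can compute it. One application of the chain rule then gives the lower bound on communication. The same count evaluates the Wyner and interactive common informations of these models. It also gives short proofs of those authors' general lower bound on $R_{\SK}$ and of their sufficient condition for omnivocality.
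\end{abstract}

\section{Introduction}

Parties holding correlated observations can agree on a secret key (SK) by talking in public. This was shown for two parties by Maurer \cite{Maurer93} and by Ahlswede and Csisz\'ar \cite{AC93}. Csisz\'ar and Narayan \cite{CN04} found the largest key rate for any number of terminals. Their protocol first makes every terminal omniscient, that is, able to recover the whole source. Consequently $R_{\SK}$, the least rate of communication that supports a maximal-rate key, is at most $R_{\CO}$, the least rate that supports omniscience.

Tyagi \cite{Tyagi13} characterized $R_{\SK}$ for two terminals through an interactive version of Wyner common information. Mukherjee, Kashyap and Sankarasubramaniam \cite{MKS} carried his lower bound over to many terminals and applied it to a hypergraph version of the pairwise independent network (PIN) model of \cite{NYBNR10,NN10}. Their main result, \cite[Theorem~6]{MKS}, concerns Type $\cS$ models on uniform hypergraphs. It says that the Wyner and interactive common informations both equal the entropy of the source, and that $R_{\SK}=R_{\CO}$.

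\subsection{Our Contributions}

We give a short proof of this theorem in its entirety. The idea is as follows. Suppose that there are $m$ terminals and that each source bit is seen by $t$ of them. Reveal first the public messages, then the key, and then the source bits. Given what has already been revealed, a message can be computed by one terminal, the key by all $m$, and a source bit by $t$. The terminals' entropies add up to $t$ times the entropy of the source, so the entropy-weighted average of these numbers is at most $t$. The surplus of $m-t$ on each bit of key must therefore be paid for by the deficit of $t-1$ on each bit of communication. This is exactly the required lower bound.

Lemma~\ref{lem:count}, whose proof is one line, makes the count precise. The converse uses nothing else except Fano's inequality. For achievability we quote the same general result as \cite{MKS}, and the Appendix shows how to do without that citation too.

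\subsection{Related work}

The proof in \cite{MKS} has two stages. The first bounds $R_{\SK}$ in terms of interactive common information, using three lemmas, one of which is the inequality for interactive communication from \cite[Lemma~B.1]{CN08}. The second evaluates this bound. It depends on \cite[Lemma~7]{MKS}, which is proved by passing to the complete hypergraph and running an algorithm that allocates mutual information terms.

Several later results contain the equality $R_{\SK}=R_{\CO}$ for these models. Chan, Mukherjee, Kashyap and Zhou \cite{CMKZ-omni} determined all $R_{\SK}$-maximal hypergraphical sources, by way of a single-letter Wyner common information. Han et al.\ \cite{Han} proved a linear programming bound for common randomness generation, and derived from it the ratio $(m-t)/(m-1)$. Chan \cite{Chan19} found the whole trade-off between key rate and communication rate for hypergraphical sources, from a general single-letter converse.

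The shortest earlier route known to us is the edge-partition bound of \cite{CMKZ-rate,CMKZ-lam}; see \cite[Lemma~5.1]{CMKZ-zero} for a compact derivation. Our inequality \eqref{eq:tradeoff} is that bound for the singleton partition, so only its proof is offered as new. The earlier derivation splits the Fano term into two sums and estimates them by two different results: the interactive communication inequality, and a lamination inequality based on Edmonds' greedy algorithm. For uniform hypergraphs one could replace lamination by Shearer's inequality \cite{CGFS86}, but there would still be two inequalities to prove and then combine. We obtain \eqref{eq:tradeoff} directly, without passing through either.

Two ideas are borrowed. Expanding entropy along the messages, the key and then the remainder of the source is the device of \cite[Lemma~2]{CN04}, where the remainder is listed terminal by terminal. We list it hyperedge by hyperedge, so that it is counted exactly $t$ times and cancels. Counting how often each chain-rule term occurs is the method of Llewellyn and Radhakrishnan's proof of Shearer's inequality (see \cite{Rad03}). Our inequality \eqref{eq:shearer}, used for the common informations, is a conditional form of Shearer's inequality with that proof.

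\subsection{Organization}

Section~\ref{sec:prelim} fixes the definitions, and Section~\ref{sec:main} contains the complete proof of the main theorem. Section~\ref{sec:general} applies the same count to two results of \cite{MKS} on arbitrary sources. Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

We use the model and notation of \cite{MKS}. Logarithms are to base $2$. The terminals form the set $\cM=\{1,\ldots,m\}$, $m\ge2$. A source is a tuple $X_{\cM}=(X_1,\ldots,X_m)$ of finite-valued random variables, and $X_A=(X_i:i\in A)$. From $n$ i.i.d.\ copies of the source, terminal $i$ sees $X_i^n$.

An \emph{interactive communication} is a finite list of messages $\BF=(F_1,\ldots,F_r)$, where $F_j$ is a function of its sender's observation and of $F_1,\ldots,F_{j-1}$. Such objects are understood to be sequences indexed by $n$. The \emph{rate} of $\BF$ is $\limsup_n\frac1n\log|\cF|$, where $\cF$ is the support of $\BF$.\footnote{In \cite{MKS}, achievable rates are defined with a slack $\epsilon>0$. Letting $\epsilon$ tend to $0$ slowly with $n$ gives the equivalent formulation used here.}

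For a partition $\cP$ of $\cM$ into at least two cells and a random variable $\BL$, put
\begin{align*}
\Delta(\cP)&=\frac{1}{|\cP|-1}\Bigl[\sum_{A\in\cP}H(X_A)-H(X_{\cM})\Bigr],\\
\Delta_n(\cP|\BL)&=\frac{1}{|\cP|-1}\Bigl[\sum_{A\in\cP}H(X_A^n|\BL)-H(X_{\cM}^n|\BL)\Bigr].
\end{align*}
Both quantities are non-negative. Let $\BI(X_{\cM})=\min_{\cP}\Delta(\cP)$, and let $\BI(X_{\cM}^n|\BL)$ be the largest value of $\Delta_n(\cP|\BL)$ over the partitions that minimize $\Delta$. Write $\cS$ for the partition into singletons. The source is \emph{Type $\cS$} if $\cS$ minimizes $\Delta$, and \emph{strict Type $\cS$} if it is the only minimizer.

\begin{definition}
A function $\BJ$ of $X_{\cM}^n$ is a \emph{common randomness (CR)} obtained from $\BF$ if each terminal $i$ can compute it from $(X_i^n,\BF)$ with error probability tending to $0$. A CR $\BK$ is an \emph{SK} if $I(\BK;\BF)\to0$, and the SK has \emph{maximal rate} if $H(\BK)\ge n\BI(X_{\cM})-o(n)$. The infimum of the rates of communications that yield a maximal-rate SK is $R_{\SK}$. The infimum of the rates of those that make $X_{\cM}^n$ a CR is $R_{\CO}$.
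\end{definition}

\begin{definition}
A function $\BL$ of $X_{\cM}^n$ is a \emph{Wyner common information} if $\BI(X_{\cM}^n|\BL)=o(n)$. It is an \emph{interactive common information} if, in addition, $\BL=(\BJ,\BF)$ for a CR $\BJ$ obtained from an interactive communication $\BF$. The infima of $\limsup_n\frac1nH(\BL)$ over these two classes are $\CI_W(X_{\cM})$ and $\CI(X_{\cM})$, respectively.
\end{definition}

If the terminals broadcast everything, then $(X_{\cM}^n,\BF)$ is an interactive common information. Hence
\begin{equation}\label{eq:trivial}
\CI_W(X_{\cM})\le\CI(X_{\cM})\le H(X_{\cM}).
\end{equation}
A CR takes $2^{O(n)}$ values, so Fano's inequality gives
\begin{equation}\label{eq:fano}
H(\BJ|X_i^n,\BF)=o(n)\qquad\text{for all } i\in\cM.
\end{equation}
Finally, by \cite[Theorem~1]{CN04} and \cite{CZ10}, the SK capacity of any source is $\BI(X_{\cM})$, it is attained through omniscience, and
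\begin{equation}\label{eq:upper}
R_{\SK}\le R_{\CO}=H(X_{\cM})-\BI(X_{\cM}).
\end{equation}

\section{$R_{\SK}$-maximality by double counting}\label{sec:main}

Let $\cE$ be a multiset of $t$-element subsets of $\cM$, where $2\le t\le m$.\footnote{The condition $t\ge2$ is implicit in \cite{MKS}. For $t=1$ the terminals are independent, so $R_{\SK}=0$ while $R_{\CO}=|\cE|$.} Let $\cE^{(n)}$ consist of $n$ copies of each member of $\cE$. In the \emph{PIN model} on the $t$-uniform hypergraph $(\cM,\cE)$, there are independent uniform bits $\xi_e$, $e\in\cE^{(n)}$, and $X_i^n=(\xi_e: i\in e)$. Thus
\begin{equation}\label{eq:degrees}
H(X_{\cM})=|\cE|,\qquad \sum_{i=1}^mH(X_i)=t|\cE|,\qquad \Delta(\cS)=\frac{t-1}{m-1}|\cE|.
\end{equation}

\begin{theorem}[{\cite[Theorem~6]{MKS}}]\label{th:main}
Every Type $\cS$ PIN model on a $t$-uniform hypergraph satisfies
\[
R_{\SK}=R_{\CO}=\frac{m-t}{m-1}|\cE|
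\qquad\text{and}\qquad
\CI(X_{\cM})=\CI_W(X_{\cM})=H(X_{\cM}).
\]
\end{theorem}

The proof rests on the following count. In it, $A_j$ should be read as a set of parties who can compute $U_j$ once the earlier entries are public. We say that $U_j$ is \emph{charged} to these parties.

\begin{lemma}\label{lem:count}
Let $Y_1,\ldots,Y_k$, $\BL$ and $U=(U_1,\ldots,U_s)$ be finite-valued random variables, and put $V_j=(\BL,U_1,\ldots,U_{j-1})$. For any sets $A_1,\ldots,A_s\subseteq\{1,\ldots,k\}$,
\[
\sum_{j=1}^s|A_j|\,H(U_j|V_j)\le\sum_{i=1}^kI(Y_i;U|\BL)+\delta,
\qquad\text{where}\quad
\delta=\sum_{j=1}^s\sum_{i\in A_j}H(U_j|Y_i,V_j).
\]
\end{lemma}

\begin{IEEEproof}
Sum over $i$ the following consequence of the chain rule:
\[
I(Y_i;U|\BL)=\sum_{j}I(Y_i;U_j|V_j)\ge\sum_{j:\,i\in A_j}\bigl[H(U_j|V_j)-H(U_j|Y_i,V_j)\bigr].
\]
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Since the source is Type $\cS$, \eqref{eq:upper} and \eqref{eq:degrees} give $R_{\SK}\le R_{\CO}=\frac{m-t}{m-1}|\cE|$.

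For the converse, let $\BK$ be any CR obtained from $\BF$. Apply Lemma~\ref{lem:count}, with $Y_i=X_i^n$ and $\BL$ constant, to the list
\[
F_1,\ldots,F_r,\quad \BK,\quad \text{the bits $\xi_e$ in any order}.
\]
Charge each message to its sender, $\BK$ to all $m$ terminals, and $\xi_e$ to the $t$ terminals in $e$. Only $\BK$ contributes to $\delta$, so $\delta=o(n)$ by \eqref{eq:fano}. Therefore
\begin{align*}
H(\BF)+mH(\BK|\BF)+tH(X_{\cM}^n|\BK,\BF)
&\le\sum_{i=1}^mH(X_i^n)+o(n)=tH(X_{\cM}^n)+o(n)\\
&=tH(\BF)+tH(\BK|\BF)+tH(X_{\cM}^n|\BK,\BF)+o(n),
\end{align*}
that is,
\begin{equation}\label{eq:tradeoff}
(m-t)H(\BK|\BF)\le(t-1)H(\BF)+o(n).
\end{equation}
If $\BK$ is a maximal-rate SK, then $H(\BK|\BF)\ge n\frac{t-1}{m-1}|\cE|-o(n)$, and so $\log|\cF|\ge H(\BF)\ge n\frac{m-t}{m-1}|\cE|-o(n)$. This proves the first assertion.

Now let $\BL$ be a Wyner common information. Apply the lemma with this $\BL$ to the list of bits alone, charged as before. Then $\delta=0$, and
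\begin{equation}\label{eq:shearer}
tH(X_{\cM}^n|\BL)\le\sum_{i=1}^mH(X_i^n|\BL).
\end{equation}
As $\cS$ minimizes $\Delta$, we have $\Delta_n(\cS|\BL)=o(n)$, so the right side is $H(X_{\cM}^n|\BL)+o(n)$. Since $t\ge2$, this forces $H(X_{\cM}^n|\BL)=o(n)$, and hence $H(\BL)=nH(X_{\cM})-o(n)$. Together with \eqref{eq:trivial}, this proves the second assertion.
\end{IEEEproof}

\section{General sources: a lower bound and omnivocality}\label{sec:general}

The results of this section are not needed for Theorem~\ref{th:main}. They show that two other principal results of \cite{MKS} come from the same count. The source is now arbitrary, and Lemma~\ref{lem:count} is used with $\BL$ constant.

Let $R_{\CI}$ be the infimum of the rate of $\BF$ over all interactive common informations $(\BJ,\BF)$.

\begin{theorem}[{\cite[Theorem~2]{MKS}}]
Every source satisfies $R_{\SK}\ge R_{\CI}\ge\CI(X_{\cM})-\BI(X_{\cM})$.
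\end{theorem}

\begin{IEEEproof}
Let $\BJ$ be a CR obtained from $\BF$, and let $\cP$ minimize $\Delta$. Take the cells $A\in\cP$ as the parties, with $Y_A=X_A^n$, and use the list $F_1,\ldots,F_r,\BJ$. Charge each message to the cell of its sender, and $\BJ$ to all cells. This gives
\[
H(\BF)+|\cP|\,H(\BJ|\BF)\le\sum_{A\in\cP}I(X_A^n;\BJ,\BF)+o(n).
\]
Subtract $H(\BF)+H(\BJ|\BF)=I(X_{\cM}^n;\BJ,\BF)$ and divide by $|\cP|-1$, to get $H(\BJ|\BF)\le n\Delta(\cP)-\Delta_n(\cP|\BJ,\BF)+o(n)$. This holds for each of the finitely many minimizers, so
\[
H(\BJ|\BF)+\BI(X_{\cM}^n|\BJ,\BF)\le n\BI(X_{\cM})+o(n).
\]
We finish as in \cite{Tyagi13,MKS}. If $\BJ$ is a maximal-rate SK, the second term on the left must be $o(n)$. Thus $(\BJ,\BF)$ is an interactive common information, and $R_{\SK}\ge R_{\CI}$. For any interactive common information $(\BJ,\BF)$, dropping that term gives $H(\BJ,\BF)\le\log|\cF|+n\BI(X_{\cM})+o(n)$. Hence $\CI(X_{\cM})\le R_{\CI}+\BI(X_{\cM})$.
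\end{IEEEproof}

The next result says that strict Type $\cS$ sources require \emph{omnivocality}: every terminal has to speak. The proof in \cite{MKS} uses the capacity theorem for silent terminals from \cite{GA10}. The count below amounts to the partition bound of \cite{CN04} for the terminals that do speak.

\begin{theorem}[{\cite[Theorem~10]{MKS}}]
For a strict Type $\cS$ source with $m\ge3$, the SK rates attainable while some terminal stays silent are bounded away from $\BI(X_{\cM})$.
\end{theorem}

\begin{IEEEproof}
Let $\BK$ be an SK obtained from a communication $\BF$ in which terminal $u$ is silent. Take the terminals in $T=\cM\setminus\{u\}$ as the parties, and list the messages, then $\BK$, and then the $X_i^n$, $i\in T$. Charge each message to its sender, $\BK$ to all of $T$, and $X_i^n$ to $i$. Then
\[
H(\BF)+(m-1)H(\BK|\BF)+H(X_T^n|\BK,\BF)\le n\sum_{i\in T}H(X_i)+o(n).
\]
The left side is at least $nH(X_T)+(m-2)H(\BK|\BF)$. Hence
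\[
(m-2)\limsup_n\tfrac1nH(\BK)\le\sum_{i\in T}H(X_i)-H(X_T)=(m-1)\Delta(\cS)-\Delta(\{T,\{u\}\}).
\]
Since $m\ge3$, the partition $\{T,\{u\}\}$ is not $\cS$. The last expression is therefore strictly less than $(m-2)\Delta(\cS)=(m-2)\BI(X_{\cM})$.
\end{IEEEproof}

\section{Concluding remarks}\label{sec:conc}

The proof of Theorem~\ref{th:main} separates the roles of the hypotheses. Independence of the bits enters only through the entropies in \eqref{eq:degrees}. Uniformity of the hypergraph makes the term $H(X_{\cM}^n|\BK,\BF)$ cancel, so that it never has to be estimated. In the bound on communication, the Type $\cS$ condition serves only to supply the key rate substituted into \eqref{eq:tradeoff}. Secrecy is used only in the form $I(\BK;\BF)=o(n)$, so the argument covers weak keys as well.

\appendix[A direct proof of \eqref{eq:upper} for Type $\cS$ PIN models]

For a source as in Theorem~\ref{th:main}, put $\rho=|\cE|-\Delta(\cS)=\frac{m-t}{m-1}|\cE|$ and $N=n|\cE|$. We show that $R_{\SK}\le R_{\CO}=\rho$ without appeal to \cite{CN04,CZ10}. The construction is the standard one by random linear maps; compare \cite{NN10}.

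If $\BF$ gives omniscience, we may take $\BK=X_{\cM}^n$ in \eqref{eq:tradeoff}. Then $H(\BK|\BF)=N-H(\BF)$, so $H(\BF)\ge n\rho-o(n)$. Thus $R_{\CO}\ge\rho$, and it remains to find a communication of rate at most $\rho$ that gives both omniscience and a maximal-rate SK.

Let $R_i=H(X_i)-\Delta(\cS)$, so that $\sum_iR_i=\rho$. For a non-empty $B\subsetneq\cM$, let $c(B)$ be the number of members of $\cE$ contained in $B$. Comparing $\cS$ with the partition whose cells are $\cM\setminus B$ and the singletons of $B$, the Type $\cS$ condition gives
\[
\sum_{i\in B}R_i\ge H(X_{\cM})-H(X_{\cM\setminus B})=c(B).
\]
In particular $R_i\ge0$. Let terminal $i$ send $\lceil nR_i\rceil+m$ parities of its bits, chosen independently and uniformly at random. Then $\BF=\Phi\xi$, where $\xi\in\mathbb{F}_2^N$ is the vector of all bits and $\Phi$ has at most $n\rho+m(m+1)$ rows.

For $z\in\mathbb{F}_2^N$, let $B(z)$ be the set of terminals that see a non-zero coordinate of $z$. Given a non-empty $B\subsetneq\cM$, at most $2^{nc(B)}$ vectors have $B(z)=B$, and each of them satisfies $\Phi z=0$ with probability at most $2^{-nc(B)-m}$. There are fewer than $2^m$ such sets $B$. By the union bound, we can fix $\Phi$ so that every non-zero $z$ in its kernel has $B(z)=\cM$. Two values of $\xi$ that give the same $\BF$ and the same $X_i^n$ must then coincide, so every terminal recovers $\xi$.

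Finally, extend a basis of the row space of $\Phi$ to a basis of $\mathbb{F}_2^N$, and let $\BK$ consist of the parities of $\xi$ given by the added rows. Then $\BK$ is known to all terminals and is independent of $\BF$, and
\[
H(\BK)=N-\operatorname{rank}\Phi\ge n\Delta(\cS)-m(m+1).
\]
So $\BK$ is a maximal-rate SK, as required.

\end{document}
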